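\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}^{*}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

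\begin{document}

\title{On additive functions determined by their large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l's structure theorem recovers a strongly additive function from its large deviations, provided that its values on the primes approach a limit law at the rate $(\log x)^{-\delta}$. We find the exact rate that is needed. For functions bounded on the primes, a rate $\eps(x)$ suffices if and only if $\int^\infty\eps(x)\dd x/(x\log x)$ converges. Thus $(\log\log x)^{-1-\delta}$ is enough, while with $(\log\log x)^{-1}$ the theorem is false.

We then remove the limit law altogether, and classify the functions, bounded on the primes, that are determined by their large deviations. They are those whose values $f(p)$ nearly satisfy a polynomial equation with coefficients of bounded variation, and those for which $e^{itf(n)}$ pretends to be $n^{i\tau}$ for some $t\neq0$.
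\end{abstract}

\subjclass[2020]{Primary: 11N64. Secondary: 11N60, 11K65, 60F10}
\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a real strongly additive function, so that $f(n)=\sum_{p\mid n}f(p)$. Kac's model treats the events $p\mid n$ as independent, and assigns to $f$ the mean and variance
\[
\mu(f;x)=\sum_{p\le x}\frac{f(p)}p,\qquad \sigma^2(f;x)=\sum_{p\le x}\frac{f(p)^2}{p}\Big(1-\frac1p\Big).
\]
The large values of $f$ are measured by
\[
\cD_f(x;\Delta):=\frac1{\lfloor x\rfloor}\,\#\Big\{n\le x:\frac{f(n)-\mu(f;x)}{\sigma(f;x)}\ge\Delta\Big\}.
\]
For bounded $\Delta$, whenever the Erd\H os--Kac theorem applies, this quantity retains no information about $f$ in the limit. Radziwi\l\l\ \cite{R1} discovered that the information returns as $\Delta$ grows. His ``structure theorem'' decides, in four ranges of $\Delta$, when
\begin{equation}\label{main}
\cD_f(x;\Delta)\sim\cD_g(x;\Delta).
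\end{equation}
In the widest range, $1\le\Delta\le c\,\sigma(f;x)$, the two functions must coincide once their variances are matched.

The main hypothesis of that theorem is that there is a distribution function $\Psi(f;t)$, with non-zero second moment, such that
\begin{equation}\label{rate}
\frac{1}{\pi(x)}\#\{p\le x: f(p)\le t\}-\Psi(f;t)\ll\eps(x)\quad\text{uniformly in }t\in\RR,
\end{equation}
and likewise for $g$. In \cite{R1} the functions are positive, $\eps(x)=(\log x)^{-k}$ for every $k$, and
\begin{equation}\label{tail}
\sum_{p\le x}e^{C|f(p)|}\ll_C\pi(x)\quad\text{for every }C>0.
\end{equation}
The later version \cite{R2}, the strongest we know of, allows $\eps(x)=(\log x)^{-\delta}$ for functions bounded on the primes whose limit law has non-negative moments. The rate enters through asymptotic formulae for the mean value of $e^{zf(n)}$. We shall do without such formulae, and work first in the following class.

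\begin{definition}
A real strongly additive function $f$ lies in $\cC$ if it satisfies \eqref{tail}, and if there is a distribution function $\Psi(f;t)$, with non-zero second moment and entire Laplace transform $\hat\Psi(f;z)=\int e^{zt}\dd\Psi(f;t)$, for which the series
\begin{equation}\label{series}
\sum_p\frac{e^{zf(p)}-\hat\Psi(f;z)}{p}
\end{equation}
converges locally uniformly in $\CC$.
\end{definition}

Conditions \eqref{tail} and \eqref{rate} with $\eps(x)=(\log\log x)^{-1-\delta}$ imply $f\in\cC$ (see Section \ref{s:last}), so $\cC$ contains both earlier classes. We write $f\doteq g$ to mean that $f(p)=g(p)$ for all odd $p$ and $f(2)=\pm g(2)$.

\begin{theorem}\label{t:structure}
Let $f,g\in\cC$ and $\sigma:=\sigma(f;x)\sim\sigma(g;x)$. Then \eqref{main} holds uniformly in
\begin{enumerate}
\item $1\le\Delta\le o(\sigma^{1/3})$, in all cases;
\item $1\le\Delta\le o(\sigma^\alpha)$, where $1/3<\alpha<1$, if and only if $\Psi(f;t)$ and $\Psi(g;t)$ have the same moments of orders $3,\dots,\lceil(1+\alpha)/(1-\alpha)\rceil$;
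\item $1\le\Delta\le o(\sigma)$, if and only if $\Psi(f;t)=\Psi(g;t)$;
\item $1\le\Delta\le c\sigma$, where $c>0$ is fixed, only if $f\doteq g$. Thus when $f(2)g(2)\ge0$ it holds in this range if and only if $f=g$.
\end{enumerate}
\end{theorem}

\begin{remark}
Once negative values are allowed, as they are here and in \cite{R2}, the sign of $f(2)$ can really be lost. Take $f=\omega$, and let $g(2)=-1$ and $g(p)=1$ for odd $p$. The variances agree and $\mu(g;x)=\mu(\omega;x)-1$. The sums of $y^{\omega(n)}$ and $y^{g(n)+1}$ have the same Selberg--Delange main term, so \eqref{main} holds for $1\le\Delta\le c\sigma$ by \cite[Chapter II.6]{Ten}.
\end{remark}

Our second result shows that the rate is now optimal.

\begin{theorem}\label{t:rate}
Let $\eps(x)\ge1/\log x$ be non-increasing and tend to $0$.
\begin{enumerate}
\item If $\int^\infty\eps(x)\dd x/(x\log x)<\infty$, then every real strongly additive function that is bounded on the primes and satisfies \eqref{rate} lies in $\cC$.
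\item If the integral diverges, there are strongly additive $f,g$, positive and bounded on the primes and satisfying \eqref{rate} with the same $\Psi$, such that \eqref{main} holds uniformly in $1\le\Delta\le c\sigma$ for every $c>0$, although $f(3)\neq g(3)$.
\end{enumerate}
\end{theorem}

So part (4) of the structure theorem is false without a hypothesis on the primes. It remains to ask for which $f$ it is true with no such hypothesis on either function.

\begin{definition}
Let $\cB$ be the class of real strongly additive $f$ with $f(p)=O(1)$ and $\sigma(f;x)\to\infty$. We say that $f\in\cB$ is \emph{determined by its large deviations} if $g\doteq f$ for every $g\in\cB$ such that $\sigma^2(g;x)=\sigma^2(f;x)+O(1)$ and \eqref{main} holds uniformly in $1\le\Delta\le c\sigma$ for some $c>0$.
\end{definition}

Within $\cC$ this normalization of the variances is equivalent to $\sigma(f;x)\sim\sigma(g;x)$. Call a family $(P_p)$ of real monic polynomials of one degree, indexed by the primes, \emph{admissible} if each coefficient has bounded variation as a sequence in $p$.

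\begin{theorem}\label{t:class}
A function $f\in\cB$ is determined by its large deviations if and only if one of the following holds.
\begin{enumerate}
\item $f$ is \emph{algebraic}: for some admissible family, $\sum_pP_p(f(p))^2/p<\infty$.
\item $f$ is \emph{resonant}: for some real $t\ne0$ and $\tau$, $\sum_p\big(1-\cos(tf(p)-\tau\log p)\big)/p<\infty$.
\end{enumerate}
\end{theorem}

\begin{example}
A function of $\cB$ with finitely many values on the primes is algebraic, however irregularly those values are placed. So is one with $f(p)$ monotone, as we see from $P_p(y)=y-f(p)$. The function $f(p)=\{\log p\}$ is resonant. All of these are determined by their large deviations. The function $f(p)=\{\sqrt2\,p\}$, an instance of the example in \cite{R1}, is not (by Vinogradov's theorem and Lemma \ref{l:infinite}).
\end{example}

\section{Precise statement of results}

Each half of Theorem \ref{t:class} holds in a stronger form. We begin with the direction from the integers to the primes.

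\begin{theorem}\label{t:rigid}
Let $f,g\in\cB$ satisfy \eqref{main} uniformly in $1\le\Delta\le c\sigma$, for some $c>0$. If $f$ is algebraic or resonant, and $\sigma^2(g;x)=\sigma^2(f;x)+O(1)$, then $f\doteq g$. If $f$ is algebraic with $P_p$ independent of $p$, it is enough to assume $\sigma(g;x)\sim\sigma(f;x)$.
\end{theorem}

We make no claim under the weaker normalization in the other cases. In the opposite direction, any change on the small primes can be hidden by a slight change on the large ones.

\begin{theorem}\label{t:flex}
Let $f\in\cB$ be non-resonant. Let $0<\eps_p\le1$ be such that
\begin{equation}\label{diverge}
\sum_p\eps_p\frac{P_p(f(p))^2}{p}=\infty\quad\text{for every admissible family }(P_p).
\end{equation}
Prescribe real numbers $g(p)$ for $p\le p_0$ arbitrarily. They extend to a function $g\in\cB$ with $|g(p)-f(p)|\le\eps_p$ for $p>p_0$ and $\sigma^2(g;x)-\sigma^2(f;x)\to0$, for which \eqref{main} holds uniformly in $1\le\Delta\le c\sigma$ with some $c>0$. If $f\ge0$ it holds with every $c>0$.
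\end{theorem}

For a regular $f$ and an arbitrary $g\in\cB$ the answer is particularly simple.

\begin{corollary}\label{c:support}
Let $f$ be as in Theorem \ref{t:rate}(1). If $\Psi(f;t)$ has finite support, then part (4) of Theorem \ref{t:structure} holds for all $g\in\cB$ with $\sigma(g;x)\sim\sigma(f;x)$. If the support is infinite, it fails for some such $g$.
\end{corollary}

Two of our steps are Radziwi\l\l's: passing from tails to Laplace transforms \cite{R2}, and reading off $f(p)$ from the zeros of an Euler product \cite{R1}. Estimates like Lemmas \ref{l:disc} and \ref{l:tails} in the range $\Delta=o(\sigma)$ go back to Kubilius, Hal\'asz and Ma\v ciulis (see \cite{R3}). The main difficulty in Theorem \ref{t:rigid} is that the large primes contribute an unknown factor to the Laplace transform, which might conceal a discrepancy at a small prime. We control it through the integral equation of Wirsing and of Granville and Soundararajan \cite{GS}. The duality argument behind Theorem \ref{t:flex} is modelled on the denseness lemma in Voronin's universality theorem (see \cite{Mat}). Here, however, the primes cannot be rearranged and all partial sums must stay small. This is the source of the bounded variation condition.

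\medskip\noindent\textbf{Plan of the paper.} Section 4 contains the tools. Theorem \ref{t:structure} is proved in Section 5 and Theorem \ref{t:rigid} in Section 6. In Section 7 we prove Theorem \ref{t:flex} and deduce the remaining statements.

\section{Notation}

We write $\PP_x$ and $\EE_x$ for the uniform probability and the average over $n\le x$. A multiplicative function $h$ is strongly multiplicative if $h(p^k)=h(p)$, and we then put
\[
\Pi(h;x):=\prod_{p\le x}\Big(1+\frac{h(p)-1}{p}\Big),\qquad A(h;x):=\frac{\EE_xh}{\Pi(h;x)}.
\]
The following symbols recur.
\begin{align*}
M_f(x;z),\ \Pi_f(x;z),\ A_f(x;z)&:=\EE_xe^{zf},\ \Pi(e^{zf};x),\ A(e^{zf};x),\\
K_f(x;z)&:=\log\Pi_f(x;z)-z\mu(f;x),\\
E_f(x;z)&:=\sum_{p\le x}\big(e^{zf(p)}-1-zf(p)\big)/p,\\
G_f(x;z)&:=\Pi_f(x;z)\exp\big(-z\mu(f;x)-E_f(x;z)\big),\\
\phi_f(x;v,t)&:=M_f(x;v+it)/M_f(x;v),\\
\DD_f(x;t,\tau)&:=\sum_{p\le x}\big(1-\cos(tf(p)-\tau\log p)\big)/p,\\
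\lambda=\lambda(x)&:=\sigma(f;x)/\sigma(g;x).
\end{align*}
Derivatives are taken in $z$, and we often omit $x$. Note that $K_f(0)=K_f'(0)=0$ and $K_f''(0)=\sigma^2(f;x)$. Relation \eqref{main} means $\cD_g=(1+o(1))\cD_f$. It holds uniformly in $1\le\Delta\le o(R)$ if it holds for every choice of $\Delta=\Delta(x)\ge1$ with $\Delta=o(R)$. The least prime factor of $n$ is $P^-(n)$.

\section{Preliminary lemmata}

\subsection{Mean-value theorems}

\begin{lemma}\label{l:disc}
If $f$ satisfies \eqref{tail}, there is a $\rho>0$ such that $A_f(x;z)=1+O(|z|)$ uniformly for $|z|\le\rho$ and $x\ge2$.
\end{lemma}

\begin{proof}
By Schwarz's lemma it suffices to show $A_f\ll1$. Write $e^{zf}=1*k$. Then $k$ is supported on the squarefree integers and $k(p)=e^{zf(p)}-1$. By \eqref{tail}, for small $\rho$ we have $\sum_{p\le y}|k(p)|\log p\le y/10$ for all $y$. In particular $|k(p)|\le p/2$. For $\sqrt2\le y\le X$, partial summation and \cite[Theorem III.3.5]{Ten} give
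\begin{equation}\label{smallk}
\prod_{y\le p\le X}\Big|1+\frac{k(p)}p\Big|^{-1}\ll\Big(\frac{\log X}{\log y}\Big)^{1/5},\qquad
\sum_{\substack{d\le X\\P^-(d)\ge y}}|k(d)|\ll\frac{X}{\log X}\Big(\frac{\log X}{\log y}\Big)^{1/10}.
\end{equation}
Hence $M_f=\sum_{d\le x}k(d)/d+O((\log x)^{-9/10})$, and the error is $O(|\Pi_f|)$.

Let $d>x$ be squarefree and composed of primes $\le x$. Multiply its prime factors in decreasing order until the product $d_1$ first exceeds $x$. This gives
\[
\Pi_f-\sum_{d\le x}\frac{k(d)}d=\sum_{\substack{x<d_1\le xP^-(d_1)\\ p\mid d_1\Rightarrow p\le x}}\frac{k(d_1)}{d_1}\prod_{p<P^-(d_1)}\Big(1+\frac{k(p)}p\Big).
\]
Consider the terms with $y<P^-(d_1)\le y^2$, where $y=x^{2^{-j}}\ge\sqrt2$ and $j\ge1$. By \eqref{smallk} the product is $\ll2^{j/5}|\Pi_f|$. Since $x<d_1\le xy^2$, the sum of $|k(d_1)|/d_1$ is $\ll2^{-9j/10}$. Summing over $j$ finishes the proof.
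\end{proof}

For $y\ge2$ and $\tau\in\RR$ put $y_\tau=\min(y,e^{1/|\tau|})$. Mertens's estimates and the usual bounds for $\zeta(1+1/\log y+i\tau)$ give
\begin{equation}\label{zeta}
\sum_{p\le y_\tau}\frac{|p^{i\tau}-1|}{p}\ll1,\qquad\sum_{y_\tau<p\le y}\frac{\cos(\tau\log p)}p\le\log\log(3+|\tau|)+O(1).
\end{equation}

\begin{lemma}\label{l:halasz}
Let $0<b\le1$ and $N=2/b$. Let $r,h$ be strongly multiplicative, with $b\le r(p)\le1/b$. The following hold with constants depending only on $b$.
\begin{enumerate}
\item $A(r;x)\asymp1$. If $\eta:=\sup_p|h(p)-r(p)|\le b/4$, then $A(h;x)=A(r;x)+O(\eta)$.
\item If $h=re^{itf}$ with $f$ real and strongly additive, then
\[
\frac{|\EE_xh|}{\EE_xr}\ll\max_{|\tau|\le(\log x)^N}\frac{\exp(-\frac b4\DD_f(x;t,\tau))}{1+|\tau|}+(\log x)^{-b/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Hal\'asz's theorem in the form \cite[Theorem 1.1]{GHS}. It states that if $F(s)=\sum h_0(n)n^{-s}$, with $h_0$ multiplicative and the coefficients of $F'/F$ bounded by $N\Lambda(n)$, then for large $x$
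\[
(\log x)\,|\EE_xh_0|\ll_N\int_{1/\log x}^1\max_{|\tau|\le(\log x)^N}\Big|\frac{F(1+a+i\tau)}{1+a+i\tau}\Big|\frac{\dd a}a+(\log\log x)^N.
\]
Take $F(s)=\exp(\sum_ph(p)p^{-s})$. Then $h=h_0*h_1$ with $\sum|h_1(n)|n^{-2/3}\ll1$. The right-hand side increases with $x$, so on splitting the convolution at $\sqrt x$ we obtain the same bound for $h$. With $y=e^{1/a}$ it reads
\begin{equation}\label{hal}
(\log x)\,|\EE_xh|\ll\int_e^x\max_{|\tau|\le(\log x)^N}\frac{\exp\big(\Re\sum_{p\le y}h(p)p^{-1-i\tau}\big)}{1+|\tau|}\frac{\dd y}{y\log y}+(\log\log x)^N.
\end{equation}
Put $\ell=\log(\log x/\log y)$.

In case (1) we have $\Re\, h(p)(p^{-i\tau}-1)\le b\cos(\tau\log p)$ and $\Re h(p)\ge b/2$. By \eqref{zeta},
\[
\Re\sum_{p\le y}\frac{h(p)}{p^{1+i\tau}}\le\Re\sum_{p\le x}\frac{h(p)}p-\frac b2\ell+\log\log(3+|\tau|)+O(1).
\]
Also $(\log x)|\Pi(h;x)|\asymp\exp(\Re\sum_{p\le x}h(p)/p)\gg(\log x)^{b/2}$. So \eqref{hal} gives $A(h;x)\ll1$. Apply this to the prime values $r(p)+\zeta(h(p)-r(p))$ with $|\zeta|\le b/(4\eta)$. Schwarz's lemma in $\zeta$ then gives $A(h;x)-A(r;x)\ll\eta$.

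For the lower bound, the integers $mp$ with $m\le x^{1/3}$ and $\sqrt x<p\le x/m$ show that $(\log x)\EE_xr\gg\sum_{m\le x^{1/3}}r(m)/m$. If the integers composed of primes $\le x^\theta$ are weighted by $r(m)/m$, the mean of $\log m$ is $O(\theta\log x)$. For a small $\theta=\theta(b)$, Markov's inequality shows that the last sum is at least $\frac12\prod_{p\le x^\theta}(1+r(p)/(p-1))\gg(\log x)\Pi(r;x)$.

In case (2) we have $\DD_f(y;t,\tau)\ge\frac14\DD_f(y;t,\tau)\ge\frac14\DD_f(x;t,\tau)-\frac12\ell-O(1)$. Therefore
\[
\Re\sum_{p\le y}\frac{h(p)}{p^{1+i\tau}}\le\sum_{p\le y}\frac{r(p)}p-b\,\DD_f(y;t,\tau)\le\sum_{p\le x}\frac{r(p)}p-\frac b2\ell-\frac b4\DD_f(x;t,\tau)+O(1).
\]
Insert this in \eqref{hal} and use $A(r;x)\gg1$.
\end{proof}

The next lemma is a special case of \cite[Theorem 4]{Ell}; see also \cite{Ten2}.

\begin{lemma}\label{l:compare}
Fix strongly multiplicative $r,h$ with $r(p)\asymp1$ and $|h|\le r$. If $\tau$ is real and $\sum_p(r(p)-\Re\, h(p)p^{-i\tau})/p<\infty$, then
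\[
\frac{\EE_xh}{\EE_xr}=\frac{x^{i\tau}}{1+i\tau}\prod_{p\le x}\frac{1+h(p)/(p^{1+i\tau}-1)}{1+r(p)/(p-1)}+o(1).
\]
\end{lemma}

We collect some consequences for $f\in\cB\cup\cC$. If $f\in\cC$ then, locally uniformly in $\CC$,
\begin{equation}\label{Estar}
E_f(x;z)=\big(\hat\Psi(f;z)-1-z\hat\Psi'(f;0)\big)\log\log x+O(1),
\end{equation}
and so $\sigma^2(f;x)=\hat\Psi''(f;0)\log\log x+O(1)$. In both classes $E_f\ll\sigma^2$ locally uniformly. By \eqref{tail}, $G_f(x;z)$ converges locally uniformly to an entire function $G_f(z)$, whose zeros are the solutions of $e^{zf(p)}=1-p$ as $p$ runs over the primes. By Lemmas \ref{l:disc} and \ref{l:halasz},
\begin{equation}\label{standing}
|A_f(x;z)|\asymp1,\qquad K_f(x;z)=E_f(x;z)+O(1)\ll\sigma^2
\end{equation}
in a fixed disc about $0$. For $f\in\cB$ this holds in a fixed complex neighborhood of any compact real interval, and $K_f''\asymp\sigma^2$ on that interval. Cauchy's inequality gives the corresponding bounds for derivatives. In particular the functions $A_f(x;\cdot)$ are equicontinuous.

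\subsection{Large deviations and Laplace transforms}

The spacing argument in the next proof is in the manner of Esseen and Hal\'asz.

\begin{lemma}\label{l:minor}
Let $f\in\cB$ be non-resonant and fix $0<\rho<T$. Uniformly for bounded real $v$,
\[
\int_{\rho\le|t|\le T}|\phi_f(x;v,t)|\dd t=o(1/\sigma).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:halasz}(2) with $r=e^{vf}$, and let $D(t)$ be the minimum of $\DD_f(x;t,\tau)$ over $|\tau|\le(\log x)^N$. By Dini's theorem $\DD_f\to\infty$ uniformly on compact subsets of $\{t\ne0\}$. The maximum in the lemma is therefore $o(1)$, and it is also at most $e^{-bD(t)/4}$. Thus $\phi_f=o(e^{-bD(t)/8})+o(1/\sigma)$. It suffices to show, for $H\ge1$, that the set $\{|t|\le T:D(t)\le H\}$ has measure $\ll\sqrt H/\sigma$.

Let $t$ be the difference of two points of this set, with $|t|\sup|f(p)|\le\frac12$. We show that $|t|\ll\sqrt H/\sigma$, which is enough. Put $\|a\|^2=\sum|a_p|^2/(2p)$, so that $\DD_f=\|e^{itf(p)}-p^{i\tau}\|^2$ when the sum is over $p\le x$. By the triangle inequality $\DD_f(x;t,\tau)\le4H$ for some $|\tau|\le2(\log x)^N$. On the range $p\le x_\tau$ we have $\|p^{i\tau}-1\|\ll1$. On the range $x_\tau<p\le x$, \eqref{zeta} gives
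\[
\|p^{i\tau}-1\|^2\ge\frac12\sum_{x_\tau<p\le x}\frac1p-O(1)\ge4\|e^{itf(p)}-1\|^2-O(1).
\]
So on both ranges $\|e^{itf(p)}-1\|\le\|e^{itf(p)}-p^{i\tau}\|+O(1)\ll\sqrt H$. Hence $|t|\sigma\ll\sqrt H$.
\end{proof}

Put $J(\theta)=(2\pi)^{-1/2}\int_0^\infty e^{-\theta u-u^2/2}\dd u$. We have $J(\theta)\sim1/(\theta\sqrt{2\pi})$ as $\theta\to\infty$, and so $J(\theta')\sim J(\theta)$ whenever $\theta'\sim\theta$.

\begin{lemma}\label{l:tails}
Let $v=v(x)>0$. Suppose either that $f\in\cB\cup\cC$ and $v\to0$, or that $f\in\cB$ is non-resonant and $v\ll1$. If $y=K_f'(v)+o(\sigma)$, then
\[
\PP_x\big(f(n)-\mu(f;x)\ge y\big)\sim A_f(v)\,e^{K_f(v)-vy}\,J\Big(v\sqrt{K_f''(v)}\Big).
\]
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Let $\EE^*$ be the average with density $e^{vf(n)}/M_f(v)$. Put $Y=f(n)-\mu(f;x)-y$, $s^2=K_f''(v)\asymp\sigma^2$, and $\psi(u)=e^{-u}\mathbf 1_{u\ge0}$. The probability equals $A_f(v)e^{K_f(v)-vy}\,\EE^*\psi(vY)$. By \eqref{standing}, for $|t|\le\rho$ with $\rho$ small,
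\[
\EE^*e^{itY}=\frac{A_f(v+it)}{A_f(v)}\exp\Big(it(K_f'(v)-y)-\frac{s^2t^2}2+O(\sigma^2|t|^3)\Big)\ll e^{-s^2t^2/4}.
\]
In particular $Y/s$ tends in law to a standard Gaussian. This proves the lemma along any sequence on which $vs$ has a finite limit.

Suppose that $vs\to\infty$. Let $\psi_1$ be continuous and integrable, with $\hat\psi_1(\xi)=\int\psi_1(u)e^{-i\xi u}\dd u$ of compact support. Then
\[
\EE^*\psi_1(vY)=\frac1{2\pi v}\int\hat\psi_1(t/v)\,\EE^*e^{itY}\dd t=\frac{\hat\psi_1(0)+o(1)}{vs\sqrt{2\pi}}.
\]
Here we used dominated convergence for $|t|\le\rho$. The range $|t|>\rho$ is empty when $v\to0$, and is covered by Lemma \ref{l:minor} otherwise. Finally, $\psi$ has majorants and minorants of this kind whose integrals are arbitrarily close to $1$ (see \cite{GV}).
\end{proof}

\begin{lemma}\label{l:laplace}
Let $f,g\in\cB\cup\cC$ and $\sigma(f;x)\sim\sigma(g;x)$. There is a $c_0>0$ with the following property. Suppose that $0<v\le c_0$, that $v\sigma\to\infty$, and that \eqref{main} holds uniformly in $1\le\Delta\le8v\sigma$. Then, for $\Re z=v$ and $|z|\ll v$,
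\[
M_f(z)e^{-z\mu(f;x)}-M_g(\lambda z)e^{-\lambda z\mu(g;x)}=o\big(M_f(v)e^{-v\mu(f;x)}\big).
\]
\end{lemma}

\begin{proof}
Put $\theta=v\sigma$, $w=z\sigma$ and $U=(f(n)-\mu(f;x))/\sigma$. By \eqref{standing}, $e^{\xi^2/4}\ll\EE_xe^{\xi U}\ll e^{\xi^2}$ for $0\le\xi\le4c_0\sigma$, and likewise for $g$. Taking $\xi=4\theta$ shows that $\cD_f,\cD_g\ll e^{-2\theta\Delta}$ for $\Delta\ge8\theta$. The difference in the lemma equals
\[
w\int_\RR e^{w\Delta}\big(\cD_f(x;\Delta)-\cD_g(x;\Delta)\big)\dd\Delta.
\]
The range $1\le\Delta\le8\theta$ contributes $o(\EE_xe^{\theta U})$. The rest contributes $O(e^\theta)=o(e^{\theta^2/4})$.
\end{proof}

Suppose now that \eqref{main} holds for $1\le\Delta\le c\sigma$. The lemma then applies on a fixed interval $I=[c_1,2c_1]$, with $c_1>0$ as small as we wish. Since $\lambda\to1$ and $A_g$ is equicontinuous,
\begin{equation}\label{star}
\log\frac{A_f(x;v)}{A_g(x;v)}=K_g(x;\lambda(x)v)-K_f(x;v)+o(1)\quad\text{uniformly for }v\in I.
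\end{equation}

\subsection{The large primes}

We say that $f$ has the \emph{profile} $(\nu^f_t)_{t>0}$ along a sequence of $x$ tending to infinity if the $\nu_t^f$ are probability measures and, for $0<u_1<u_2$ and locally uniformly in $z$,
\[
\sum_{x^{u_1}<p\le x^{u_2}}\frac{e^{zf(p)}}p\longrightarrow\int_{u_1}^{u_2}\chi_f(t;z)\frac{\dd t}t,\qquad\chi_f(t;z):=\int e^{zy}\dd\nu_t^f(y).
\]
A function in $\cC$ has the constant profile $\dd\Psi(f;\cdot)$ along every sequence. A function in $\cB$ has a profile along a subsequence of any given sequence. To see this, place a mass $1/p$ at each point $(\log p/\log x,f(p))$, take a vague limit, and disintegrate it over its first marginal, which is $\dd t/t$ by Mertens's theorem. In this case $e^{zy}$ may be replaced by any continuous function of $y$.

\begin{lemma}\label{l:profile}
Let $f\in\cB\cup\cC$ have a profile along a sequence. Fix a real $v$, which must be small if $f\notin\cB$. Along the sequence, the functions $u\mapsto M_f(x^u;v)/\Pi_f(x;v)$ converge weakly on compact subsets of $(0,\infty)$ to a positive function $m_f(u;v)$, and for $w>0$
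\begin{equation}\label{L}
\int_0^\infty m_f(u;v)e^{-wu}\dd u=\frac1w\exp\int_0^\infty\big(\chi_f(t;v)-1\big)\big(e^{-wt}-\mathbf 1_{t\le1}\big)\frac{\dd t}t.
\end{equation}
Moreover, for almost every $u$,
\begin{equation}\label{conv}
u\,m_f(u;v)=\int_0^u\chi_f(t;v)\,m_f(u-t;v)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{standing} the functions are $\asymp\Pi_f(x^u;v)/\Pi_f(x;v)$. They are therefore bounded below on compact sets, and are $\ll u^{b-1}+u^C$ for some $b,C>0$. (For $u\le1$ use $e^{vf(p)}\gg1$ if $f\in\cB$, and \eqref{smallk} otherwise.) With $s=1+w/\log x$ and $k(p)=e^{vf(p)}-1$ we have
\[
s\log x\int_0^\infty\frac{\lfloor x^u\rfloor}{x^u}M_f(x^u;v)e^{-wu}\dd u=\sum_{n\ge1}\frac{e^{vf(n)}}{n^s}=\zeta(s)\prod_p\Big(1+\frac{k(p)}{p^s}\Big).
\]
Divide by $\Pi_f(x;v)\log x$. Since $\sum k(p)^2/p^2<\infty$, the right-hand side becomes
\[
\frac1w\exp\Big(\sum_p\frac{k(p)}p\big(p^{-w/\log x}-\mathbf 1_{p\le x}\big)+o(1)\Big).
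\]
By \eqref{tail} the primes outside $[x^\eta,x^{1/\eta}]$ contribute $O_w(\eta)$ to the sum. So the expression tends to the right-hand side of \eqref{L}. The continuity theorem for Laplace transforms gives the weak convergence and \eqref{L}. The logarithmic derivative of \eqref{L} in $w$ is $-\int_0^\infty\chi_f(t;v)e^{-wt}\dd t$, which gives \eqref{conv}.
\end{proof}

\begin{lemma}\label{l:relation}
Let $f,g\in\cB\cup\cC$, with $\sigma(f;x)\sim\sigma(g;x)$, satisfy \eqref{main} uniformly in $1\le\Delta\le c\sigma$. Suppose that both have profiles along a sequence, and put
\[
\gamma_j(u)=\frac1j\int_1^u\int y^j\dd(\nu_t^f-\nu^g_t)(y)\,\frac{\dd t}t\qquad(j=1,2).
\]
Pass to a subsequence on which $A_f/A_g\to\mathcal A(z)$ in the regions of \eqref{standing}, and $zE_g'(z)/\sigma^2\to\kappa(z)$ locally uniformly in $\CC$. Then for each $v\in I$ and almost every $u$,
\begin{equation}\label{relation}
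m_f(u;v)=\mathcal A(v)\,e^{\gamma_1(u)v+\gamma_2(u)\kappa(v)}\,m_g(u;v).
\end{equation}
If $f,g\in\cB$ this holds for every real $v$.
\end{lemma}

\begin{proof}
The subsequence exists by Montel's theorem. Fix $u$. Both variances change by $O(1)$ between $x$ and $x^u$, and the difference of these changes tends to $2\gamma_2(u)$. Hence
\begin{equation}\label{lambda}
\lambda(x^u)-\lambda(x)=(\gamma_2(u)+o(1))/\sigma^2.
\end{equation}
As $K_g(x^u;z)-K_g(x;z)$ is bounded and $\lambda\to1$, it follows that
\[
K_g(x^u;\lambda(x^u)v)-K_g(x;\lambda(x)v)=K_g(x^u;v)-K_g(x;v)+\gamma_2(u)\kappa(v)+o(1).
\]
Subtract \eqref{star} at $x$ from \eqref{star} at $x^u$, and recall that $\log\Pi_f=K_f+z\mu(f;x)$. For $v\in I$ we obtain
\[
\frac{M_f(x^u;v)/\Pi_f(x;v)}{M_g(x^u;v)/\Pi_g(x;v)}\longrightarrow\mathcal A(v)e^{\gamma_1(u)v+\gamma_2(u)\kappa(v)}.
\]
If $f,g\in\cB$, the left-hand side is holomorphic and bounded near every compact real interval, so by Vitali's theorem the limit holds for all real $v$. The convergence is bounded on compact sets of $u$, and \eqref{relation} follows on taking weak limits.
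\end{proof}

\subsection{Zeros of the Euler product}

The following is a variant of \cite[Lemma 6.5]{R1}.

\begin{lemma}\label{l:zeros}
Let $p$ be an odd prime with $f(p)\neq0$, and put $z_p=(\log(p-1)+\pi i)/f(p)$. If $e^{z_pa}=1-q$ with $a$ real and $q$ prime, then $q=p$ and $a=f(p)$. Consequently, if $G_f$ and $G_g$ have the same zeros then $f\doteq g$.
\end{lemma}

\begin{proof}
The number $n=a/f(p)$ is an odd integer, and $q=(p-1)^n+1$. So $n>0$ and $p\mid q$, whence $q=p$ and $n=1$. Since $G_f(z_p)=0$, this and its counterpart for $g$ settle the odd primes. The purely imaginary zeros of $G_f$ are the odd multiples of $\pi i/f(2)$, and there are none if $f(2)=0$. They determine $|f(2)|$.
\end{proof}

\begin{proposition}\label{p:criterion}
Let $f,g\in\cB\cup\cC$, with $\sigma(f;x)\sim\sigma(g;x)$, satisfy \eqref{main} uniformly in $1\le\Delta\le c\sigma$. Suppose that they have the same profile along some sequence, and that $E_f(x;z)-E_g(x;\lambda(x)z)=O(1)$ locally uniformly in $\CC$. Then $f\doteq g$.
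\end{proposition}

\begin{proof}
We have $m_f=m_g$ by \eqref{L}, and $\gamma_1=\gamma_2=0$. So \eqref{relation} gives $\mathcal A=1$ on $I$. By \eqref{star}, $K_f(v)-K_g(\lambda v)\to0$ on $I$ along a subsequence. On a further subsequence, $E_f(z)-E_g(\lambda z)$ converges to an entire function $H(z)$. Then $G_fe^H=G_g$ on $I$, hence on $\CC$, and Lemma \ref{l:zeros} applies.
\end{proof}

\section{The structure theorem}

\subsection{The $1\le\Delta\le o(\sigma^\alpha)$ range}

The criterion in this range needs no limit law.

\begin{lemma}\label{l:moderate}
Let $f,g\in\cB\cup\cC$, $\sigma^2(f;x)=\sigma^2(g;x)+O(1)$ and $0<\alpha\le1$. Then \eqref{main} holds uniformly in $1\le\Delta\le o(\sigma^\alpha)$ if and only if $K_f(x;v)-K_g(x;v)\to0$ whenever $0<v=o(\sigma^{\alpha-1})$.
\end{lemma}

\begin{proof}
Put $K=K_f-K_g$. Assume \eqref{main} and let $v=o(\sigma^{\alpha-1})$. Along a sequence with $v\sigma\ll1$ we have $K(v)\ll v^2+\sigma^2v^3\to0$. Along a sequence with $v\sigma\to\infty$, Lemmas \ref{l:laplace} and \ref{l:disc} give $K_f(v)-K_g(\lambda v)\to0$, while $K_g(\lambda v)-K_g(v)\ll|\lambda-1|\sigma^2v^2\to0$.

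Conversely, let $1\le\Delta=o(\sigma^\alpha)$, and define $v\sim\Delta/\sigma$ by $K_f'(v)=\Delta\sigma(f;x)$. The function $K$ is $o(1)$ at $v$ and at $v+1/\sigma$, and $K''=o(\sigma^2)$ between them. So $K'(v)=o(\sigma)$. Also $\Delta\sigma(g;x)=\Delta\sigma(f;x)+o(1)$. Hence Lemma \ref{l:tails} applies to $f$ and $g$ with the same $v$, and the two main terms are asymptotically equal.
\end{proof}

\begin{proof}[Proof of Parts (1), (2) and (3) of Theorem \ref{t:structure}]
Let $c_k$ be the difference between the $k$-th moments of $\Psi(f;t)$ and $\Psi(g;t)$. By hypothesis $c_2=0$, so the variances differ by $O(1)$. By \eqref{Estar}, \eqref{standing} and Schwarz's lemma, for small $z$,
\[
K_f(x;z)-K_g(x;z)=\log\log x\sum_{k\ge3}\frac{c_kz^k}{k!}+O(|z|^2).
\]
If $c_k=0$ for all $k\ge3$, the criterion of Lemma \ref{l:moderate} holds for every $\alpha\le1$. Otherwise let $k$ be the first index $\ge3$ with $c_k\ne0$. The criterion says that $\sigma^2v^k\to0$ for all $v=o(\sigma^{\alpha-1})$, that is, $k(1-\alpha)\ge2$. This always holds for $\alpha=1/3$ and never for $\alpha=1$. In between, it is equivalent to $k>\lceil(1+\alpha)/(1-\alpha)\rceil$.

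Finally, if $c_k=0$ for all $k\ge2$ then $\hat\Psi(f;z)-\hat\Psi(g;z)=c_1z$. This is bounded on the imaginary axis, so $c_1=0$ and the two laws agree.
\end{proof}

\subsection{The $1\le\Delta\le c\sigma$ range}

\begin{proof}[Proof of Part (4) of Theorem \ref{t:structure}]
By Part (3), $\Psi(f;t)=\Psi(g;t)$. So the profiles agree, and $E_f-E_g=O(1)$ locally uniformly by \eqref{Estar}. Since $\lambda=1+O(\sigma^{-2})$, also $E_g(\lambda z)-E_g(z)=O(1)$. Proposition \ref{p:criterion} gives $f\doteq g$.
\end{proof}

\section{Integers to primes}

In this section $f$ and $g$ are as in Theorem \ref{t:rigid}.

\subsection{Algebraic functions}

Let $f$ be algebraic. We verify the two hypotheses of Proposition \ref{p:criterion}. Put $Q_p(y)=y^2P_p(y)^2$. Let $B$ be a bound for $|f(p)|$, for $2|g(p)|$, and for the moduli of the roots of all the $Q_p$. For entire $\varphi$ put
\[
\cN_x(\varphi)=\sum_{p\le x}\frac{\varphi(f(p))-\varphi(\lambda(x)g(p))}{p},\qquad\|\varphi\|=\max_{|\zeta|=B+1}|\varphi(\zeta)|.
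\]

\begin{lemma}\label{l:algebraic}
We have $\sum_pQ_p(g(p))/p<\infty$. For large $x$ we have $\cN_x(\varphi)\ll\|\varphi\|$ whenever $\varphi(0)=\varphi'(0)=0$. In particular $E_f(z)-E_g(\lambda z)=O(1)$ locally uniformly.
\end{lemma}

\begin{proof}
Put $\lambda^*=\lambda(x)$ if $P_p$ is independent of $p$, and $\lambda^*=1$ otherwise. In the second case, replacing $\lambda$ by $1$ changes $\cN_x(\varphi)$ by $O(|\lambda-1|\sigma^2\|\varphi\|)=O(\|\varphi\|)$. So in this proof we may define $\cN_x$ with $\lambda^*$.

By \eqref{star} and \eqref{standing}, $\cN_x(e^{vy}-1-vy)=O(1)$ uniformly for $v\in I$. Take a smooth probability density $\psi$, supported on a subinterval of $I$ of length less than $1/(B+1)$. The function $W(y)=\int\psi(v)e^{vy}\dd v$ is positive on $\RR$ and has no zero in $|y|\le B+1$. Integrating against $\psi^{(j)}(v)$ gives $\cN_x(y^jW)=O_j(1)$ for $j\ge2$.

Now let $R_p$ be polynomials of bounded degree, divisible by $y^2$, whose coefficients have size and total variation at most $V$. Then
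\begin{equation}\label{abel}
\sum_{p\le x}\frac{(R_pW)(f(p))-(R_pW)(\lambda^*g(p))}p\ll V.
\end{equation}
When $\lambda^*=1$ this follows by Abel summation. In the other case we need \eqref{abel} only for $R_p$ independent of $p$, and then it is immediate.

Take $R_p=Q_p$. Since $Q_p\ge0$, $W\asymp1$ on $[-B,B]$, and $\sum Q_p(f(p))/p<\infty$, we find
\begin{equation}\label{Qg}
\sum_{p\le x}Q_p(\lambda^*g(p))/p\ll1.
\end{equation}
The first assertion follows by Fatou's lemma.

For the second, divide $\varphi/W$ by $Q_p$. For $|y|\le B$ we have $\varphi/W=Q_pq_p+R_p$, where
\[
q_p(y)=\frac1{2\pi i}\oint\frac{\varphi(\zeta)\dd\zeta}{W(\zeta)Q_p(\zeta)(\zeta-y)},\qquad
R_p(y)=\frac1{2\pi i}\oint\frac{\varphi(\zeta)}{W(\zeta)}\,\frac{Q_p(\zeta)-Q_p(y)}{Q_p(\zeta)(\zeta-y)}\dd\zeta,
\]
the integrals being over $|\zeta|=B+1$. On that circle $|Q_p|\ge1$. So $q_p\ll\|\varphi\|$, and the polynomials $R_p$ have coefficients of size and variation $O(\|\varphi\|)$. They are divisible by $y^2$, because $\varphi$ and $Q_p$ are. Write $\varphi=Q_pq_pW+R_pW$, and apply \eqref{Qg} and its analogue for $f$ to the first term and \eqref{abel} to the second.
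\end{proof}

\begin{lemma}\label{l:same}
The functions $f$ and $g$ have the same profile along some sequence.
\end{lemma}

\begin{proof}
\emph{1. Choice of the sequence.} Let $S$ be the finite set of non-zero real roots of $\lim Q_p$. By Lemma \ref{l:algebraic}, for every $\eta>0$ the primes at which $f(p)$ or $g(p)$ is at distance $\ge\eta$ from $S\cup\{0\}$ have a finite sum of reciprocals. Fix disjoint neighborhoods of the points of $S\cup\{0\}$. For $s\in S$, let $L_s(x)$ be the sum of $1/p$ over those $p\le x$ for which $f(p)$ or $g(p)$ lies in the neighborhood of $s$.

Choose $X\to\infty$ along a sequence on which each $L_s(X)/T$ converges, where $T=\log\log X$. Let $S^+$ be the set of $s$ for which the limit is positive. There is an $\eta=\eta(X)\to0$, with $\eta\ge1/T$, such that $\sum_{s\notin S^+}L_s(X)\le\eta T$. The interval $[(1-\eta^{1/3})T,T]$ contains $\gg\eta^{2/3}T$ disjoint intervals of length $\eta^{-1/3}$. As $\log\log x$ crosses a suitable one of them, $\sum_{s\notin S^+}L_s(x)$ increases by $O(\eta^{1/3})$. Let $\log\log x$ be its midpoint.

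On a subsequence of these $x$, both functions have profiles and Lemma \ref{l:relation} applies. By construction the profiles are supported on $S^+\cup\{0\}$, and $L_s(x)\gg\log\log x\gg\sigma^2$ for $s\in S^+$. If $S^+$ is empty we are done.

\emph{2. The function $\gamma_2$ vanishes.} Let $s\in S^+$ have the largest modulus, and let $v$ have the sign of $s$. For $h\in\{f,g\}$ we have $e^{-vs}\le\chi_h(t;v)\le e^{vs}$. Put $\mathcal M(u)=\int_0^um_h(t;v)\dd t$. By \eqref{conv},
\[
e^{-vs}\le\frac{u\,m_h(u;v)}{\mathcal M(u)}=\frac{\dd\log\mathcal M(u)}{\dd\log u}\le e^{vs}.
\]
Hence, for almost all $u_1,u_2$,
\[
\Big|\log\frac{m_h(u_1;v)}{m_h(u_2;v)}\Big|\le2vs+(1+e^{vs})\Big|\log\frac{u_1}{u_2}\Big|.
\]
Insert this in \eqref{relation}. The functions $\gamma_j$ are continuous and vanish at $1$, so for every $u$
\[
\gamma_1(u)v+\gamma_2(u)\kappa(v)\ll_u e^{vs}.
\]
On the other hand, Lemma \ref{l:algebraic} shows that $\kappa(z)$ is also the limit of $zE_f'(z)/\sigma^2$. Thus
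\[
2\kappa(v)=\lim\frac1{\sigma^2}\sum_{h\in\{f,g\}}\sum_{p\le x}\frac{vh(p)(e^{vh(p)}-1)}p\ge vs(e^{vs}-1)\liminf\frac{L_s(x)}{\sigma^2},
\]
because all the terms are non-negative. Letting $vs\to\infty$ we conclude that $\gamma_2(u)=0$.

\emph{3. The function $\gamma_1$ is bounded.} Take a polynomial $\varphi$, divisible by $y^2$, with $\varphi(s)=s$ on $S$. By \eqref{lambda} and Step 2, $\lambda(x^u)-\lambda(x)=o(\sigma^{-2})$. So $\cN_{x^u}(\varphi)-\cN_x(\varphi)\to\gamma_1(u)$, and Lemma \ref{l:algebraic} bounds this independently of $u$.

\emph{4. Conclusion.} Relation \eqref{relation} now reads $m_f(u;v)=\mathcal A(v)e^{O(|v|)}m_g(u;v)$, uniformly in $u$. Apply \eqref{L} at two points $w_1,w_2$ and divide, so that $\mathcal A(v)$ cancels. For all real $v$ we get
\[
\sum_{s\in S}d_s(e^{vs}-1)=O(|v|),\qquad d_s:=\int_0^\infty(\nu_t^f-\nu_t^g)(\{s\})\,\big(e^{-w_1t}-e^{-w_2t}\big)\frac{\dd t}t.
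\]
If some $d_s\ne0$, the sum grows exponentially as $v\to+\infty$ or as $v\to-\infty$. Hence $d_s=0$ for all $s,w_1,w_2$. Differentiating in $w_1$ and using the uniqueness of Laplace transforms, we obtain $\nu_t^f=\nu_t^g$ for almost every $t$.
\end{proof}

Lemmas \ref{l:algebraic} and \ref{l:same} and Proposition \ref{p:criterion} prove Theorem \ref{t:rigid} for algebraic $f$.

\subsection{Resonant functions}\label{s:resonant}

\begin{proof}[Proof of Theorem \ref{t:rigid} for resonant $f$]
Suppose that $\DD_f(\infty;t,\tau)<\infty$ with $t\ne0$. If $\tau=0$ then $f$ is algebraic: take for $P_p$ the polynomial whose roots are the multiples of $2\pi/t$ in a large interval. So assume $\tau\ne0$.

Fix $v\in I$ and an integer $k\ge1$. Lemma \ref{l:laplace} gives $|\phi_f(x;v,kt)|=|\phi_g(x;\lambda v,\lambda kt)|+o(1)$. To remove $\lambda$, let $\EE^*$ be the average with density $e^{vg(n)}/M_g(v)$, and put $y=\mu(g;x)+K_g'(v)$. By \eqref{standing}, $\EE^*e^{|g(n)-y|/\sigma}\ll1$. Since $\lambda-1\ll\sigma^{-2}$, for fixed $z=v+i\xi$ we have
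\[
M_g(\lambda z)/M_g(v)=\EE^*e^{i\xi g(n)+(\lambda-1)zg(n)}=e^{(\lambda-1)zy}\big(\phi_g(x;v,\xi)+o(1)\big).
\]
Using this with $\xi=kt$ and with $\xi=0$, we find
\begin{equation}\label{moduli}
|\phi_f(x;v,kt)|=|\phi_g(x;v,kt)|+o(1).
\end{equation}

We have $\DD_f(\infty;kt,k\tau)\le k^2\DD_f(\infty;t,\tau)<\infty$. By Lemma \ref{l:compare}, $|\phi_f(x;v,kt)|^2\to\Phi_{f,k}(v)$, where
\[
\Phi_{f,k}(z)=\frac1{1+k^2\tau^2}\prod_q\Big(1+\frac{e^{(z+ikt)f(q)}}{q^{1+ik\tau}-1}\Big)\Big(1+\frac{e^{(z-ikt)f(q)}}{q^{1-ik\tau}-1}\Big)\Big(1+\frac{e^{zf(q)}}{q-1}\Big)^{-2}
\]
and $q$ runs over the primes. For bounded $z$ and large $q$ the $q$-th factor is
\[
1-2e^{zf(q)}\,\frac{1-\cos(ktf(q)-k\tau\log q)}q+O(q^{-2}).
\]
So $\Phi_{f,k}$ is meromorphic in $\CC$ and not identically zero, and its poles are zeros of $G_f$.

Choose $v\in I$ with $\Phi_{f,1}(v)\ne0$. By \eqref{moduli}, $\phi_g(x;v,t)$ does not tend to $0$. Lemma \ref{l:halasz}(2) and Dini's theorem then give a $\tau'$ with $\DD_g(\infty;t,\tau')<\infty$. If $\tau'=0$ then $g$ is algebraic, and we conclude by exchanging $f$ and $g$. Otherwise define $\Phi_{g,k}$ using $\tau'$. By \eqref{moduli} and analytic continuation, $\Phi_{f,k}=\Phi_{g,k}$ for every $k$.

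Let $p$ be odd with $f(p)\neq0$, and let $z_p$ be as in Lemma \ref{l:zeros}. If $z_p$ is a pole of some $\Phi_{f,k}$, then $G_g(z_p)=0$, and that lemma gives $g(p)=f(p)$. Suppose that it is a pole of none. Then for every $k$ there are a prime $q$ and a sign with
\begin{equation}\label{cancel}
e^{(z_p\pm ikt)f(q)}=1-q^{1\pm ik\tau}.
\end{equation}
Taking moduli confines $q$ to a finite set independent of $k$. Among the numbers $q^{i\tau}$ and $e^{itf(q)}$, with $q$ in this set, consider those that are roots of unity, and restrict $k$ to common multiples of their orders. One prime $q$ and one sign occur in \eqref{cancel} for infinitely many such $k$.

For these $k$ the modulus $|1-q^{1+ik\tau}|$ is constant, so $q^{ik\tau}$ takes at most two values. Hence $q^{i\tau}$ is a root of unity, and $q^{ik\tau}=1$. Then $e^{iktf(q)}$ is constant, so it too equals $1$. Now \eqref{cancel} says $e^{z_pf(q)}=1-q$, and Lemma \ref{l:zeros} gives $q=p$. Thus $p^{i\tau}$ is a root of unity. As $\tau\ne0$, this happens for at most one prime.

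The same argument applies with $f$ and $g$ exchanged. Therefore $f(p)=g(p)$ for all but at most three primes. The profiles of $f$ and $g$ then agree, and $E_f(z)-E_g(\lambda z)=O(1)$ locally uniformly. Proposition \ref{p:criterion} gives $f\doteq g$.
\end{proof}

\section{Primes to integers}

\subsection{An approximation lemma}

Let $f$ and $\eps_p$ be as in Theorem \ref{t:flex}. Let $\cH$ be the real Hilbert space of functions of $v\in\RR$ with norm
\[
\|R\|^2=\int_\RR\big(R(v)^2+R'(v)^2\big)e^{-v^2}\dd v.
\]
Convergence in $\cH$ implies locally uniform convergence, and the Hermite polynomials form an orthogonal basis. Let $\ee(y)\in\cH$ be the function $v\mapsto y^2e^{vy}$. As a function of $y$ it is a power series with coefficients in $\cH$ and infinite radius of convergence. We write $\ee'(y)$ for its derivative in $y$.

A prime $p$ at which an additive function has the value $y$ contributes $y^2\theta(1-\theta)$ to $K''(v)$, where $\theta=e^{vy}/(p-1+e^{vy})$. For bounded $y$ this is $\ee(y)/p+O(p^{-2})$ in $\cH$. So moving $f(p)$ by $\delta_p\in[-1,1]$ changes $K_f''$ by
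\begin{equation}\label{move}
\frac{\delta_p\,\ee'(f(p))}p+O\Big(\frac{\delta_p^2}p+\frac1{p^2}\Big)\quad\text{in }\cH.
\end{equation}

\begin{lemma}\label{l:approx}
Let $R\in\cH$, $X\ge2$ and $\eta>0$. There are real numbers $\delta_p$ $(p>X)$, all but finitely many of them zero, such that the sums $\Sigma_q=\sum_{X<p\le q}\delta_p\ee'(f(p))/p$ satisfy
\begin{equation}\label{constraints}
|\delta_p|\le\eta\eps_p,\qquad\sum_p\delta_p^2/p\le\eta,\qquad\sup_q\|\Sigma_q\|\le2\|R\|,
\end{equation}
and $\|\Sigma_\infty-R\|\le\eta$.
\end{lemma}

\begin{proof}
We may assume $R\ne0$. The sums $\Sigma_\infty$ allowed by \eqref{constraints} form a symmetric convex set. Suppose that $R$ is not in its closure. Then there is a unit vector $\ell$ with $|\langle\ell,\Sigma_\infty\rangle|\le\|R\|$ on that set.

Embed the finitely supported sequences $\delta$ in $c_0\oplus\ell^2\oplus c(\cH)$, equipped with the maximum of the three norms, by
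\[
\delta\longmapsto\Big(\Big(\frac{\delta_p}{\eta\eps_p}\Big)_p,\ \Big(\frac{\delta_p}{\sqrt{\eta p}}\Big)_p,\ \Big(\frac{\Sigma_q}{2\|R\|}\Big)_q\Big).
\]
Here $c(\cH)$ is the space of convergent sequences in $\cH$. Its dual consists of the absolutely summable families in $\cH$, indexed by the primes $q>X$ and by $q=\infty$. The functional $\delta\mapsto\langle\ell,\Sigma_\infty\rangle$ has norm at most $\|R\|$. Extend it by the Hahn--Banach theorem, and evaluate it at the sequence supported on one prime $p$. We obtain $(a_p)\in\ell^1$, $(b_p)\in\ell^2$ and $\xi_q\in\cH$, with $\sum_{q\le\infty}\|\xi_q\|\le\frac12$, such that
\begin{equation}\label{dual}
\frac{F_p(f(p))}p=\frac{a_p}{\eps_p}+\frac{b_p}{\sqrt p},\qquad\text{where }F_p(y):=\Big\langle\ell-\sum_{p\le q\le\infty}\xi_q,\ \ee'(y)\Big\rangle.
\end{equation}
Multiply \eqref{dual} by $\eps_pF_p(f(p))$. Since $F_p(f(p))$ is bounded and $\eps_p\le1$,
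\[
\frac{\eps_pF_p(f(p))^2}p\le O(|a_p|)+\frac{b_p^2}2+\frac{\eps_pF_p(f(p))^2}{2p}.
\]
Hence $\sum_p\eps_pF_p(f(p))^2/p<\infty$.

The $F_p$ are entire, and on every disc the sequence $(F_p)$ has bounded variation in the supremum norm. Its limit is $F(y)=\langle\ell-\xi_\infty,\ee'(y)\rangle$. If $F$ vanished identically, its Taylor coefficients would show that $\ell-\xi_\infty$ is orthogonal to all polynomials. This is impossible, since $\|\ell-\xi_\infty\|\ge\frac12$.

Choose a circle about $0$, enclosing all the $f(p)$, on which $F$ has no zero. For large $p$, the function $F_p$ is bounded away from zero on the circle and has as many zeros inside as $F$ has. Let $P_p$ be the monic polynomial with these zeros; it is real. The power sums $(2\pi i)^{-1}\oint y^jF_p'(y)F_p(y)^{-1}\dd y$ of the zeros have bounded variation in $p$. By Newton's identities the family $(P_p)$, completed arbitrarily at the small primes, is admissible. The quotient $P_p/F_p$ is holomorphic inside the circle and bounded on it, so $P_p(f(p))\ll|F_p(f(p))|$. This contradicts \eqref{diverge}.
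\end{proof}

\subsection{Proof of the ``primes to integers'' theorem}

\begin{proof}[Proof of Theorem \ref{t:flex}]
Let $g_1$ have the prescribed values for $p\le p_0$ and agree with $f$ at the other primes. Suppose that $g_j$ has been constructed and differs from $f$ at finitely many primes. Let $R_j\in\cH$ be the value of $K_f''(x;\cdot)-K_{g_j}''(x;\cdot)$ for all large $x$. Apply Lemma \ref{l:approx} with $R=R_j$, $\eta=2^{-j}$, and $X=X_j$ larger than $2^j$, than $p_0$, than the earlier $X_i$ and than all primes altered so far. Put $g_{j+1}(p)=g_j(p)+\delta_p$, where $\delta_p=0$ for $p\le X_j$. By \eqref{move}, $\|R_{j+1}\|\ll2^{-j}$.

Let $g=\lim g_j$. Then $|g(p)-f(p)|\le\eps_p$ for $p>p_0$, $g(p)-f(p)\to0$, and $\sum(g(p)-f(p))^2/p<\infty$. The last property shows that $g$ is non-resonant. For $X_j<x\le X_{j+1}$, \eqref{move} and \eqref{constraints} give
\[
\|K_f''(x;\cdot)-K_g''(x;\cdot)\|\le3\|R_j\|+O(2^{-j})\ll2^{-j}.
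\]
So $K_f-K_g$ and its first two derivatives tend to $0$ locally uniformly on $\RR$. In particular $\sigma^2(f;x)-\sigma^2(g;x)\to0$.

We claim that $A_g(x;v)\sim A_f(x;v)$ locally uniformly on $\RR$. By equicontinuity we may fix $v$. Given a small $\eta>0$, let $\tilde g$ equal $g$ at the finitely many primes with $|g(p)-f(p)|>\eta$, and equal $f$ at the others. Lemma \ref{l:halasz}(1) gives $A_g-A_{\tilde g}\ll\eta$. Lemma \ref{l:compare}, with $\tau=0$ and $r(p)=\max(e^{vf(p)},e^{v\tilde g(p)})$, gives $A_{\tilde g}\sim A(r;x)\sim A_f$. The claim follows.

Now let $1\le\Delta\le c\sigma$, and define $v>0$ by $K_f'(v)=\Delta\sigma(f;x)$. For small $c$ there is a solution $v\le1$, because $K_f''\gg\sigma^2$ on $[0,1]$. If $f\ge0$ there is a solution $v\le2c$ for any $c$, because $K_f'(2c)\ge2c\sigma^2-O_c(1)$. We also have $\Delta\sigma(g;x)=\Delta\sigma(f;x)+o(1)=K_g'(v)+o(1)$. Lemma \ref{l:tails} applies to both functions with this $v$, and the two main terms are asymptotically equal. This is \eqref{main}.
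\end{proof}

\subsection{Proofs of Theorems \ref{t:rate} and \ref{t:class} and of Corollary \ref{c:support}}\label{s:last}

\begin{proof}[Proof of Theorem \ref{t:class}]
Sufficiency is Theorem \ref{t:rigid}. If $f$ is neither algebraic nor resonant, apply Theorem \ref{t:flex} with $\eps_p=1$ and $g(3)\neq f(3)$.
\end{proof}

\begin{lemma}\label{l:infinite}
Let $f\in\cB$ satisfy \eqref{rate} with some $\eps(x)\to0$, and let $\Psi(f;t)$ have infinite support. Then $f$ is non-resonant, and \eqref{diverge} holds for every non-increasing sequence $\eps_p$ with $\sum\eps_p/p=\infty$.
\end{lemma}

\begin{proof}
If $(P_p)$ is admissible with limit $P$, then $P_p(f(p))^2$ has mean value $\int P^2\dd\Psi>0$ over the primes. As $\eps_p/p$ decreases, partial summation gives \eqref{diverge}. In particular $f$ is not algebraic, which excludes resonance with $\tau=0$ (see Section \ref{s:resonant}). For $\tau\neq0$, partial summation gives
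\[
\sum_{p\le x}\frac{e^{itf(p)}}{p^{1+i\tau}}=\hat\Psi(f;it)\sum_{p\le x}\frac1{p^{1+i\tau}}+o(\log\log x)=o(\log\log x),
\]
so that $\DD_f(x;t,\tau)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
(1) For $f$ bounded on the primes, \eqref{rate} and an integration by parts give
\begin{equation}\label{parts}
\sum_{p\le x}\big(e^{zf(p)}-\hat\Psi(f;z)\big)\ll\eps(x)\pi(x)
\end{equation}
locally uniformly in $z$. By partial summation \eqref{series} converges locally uniformly.

Let us also justify the claim made in the introduction, where boundedness is replaced by \eqref{tail}. The left-hand side of \eqref{rate} is then $\ll_C\min(\eps(x),e^{-C|t|})$ for every $C$. So \eqref{parts} holds with $\eps(x)^{1-\theta}$ in place of $\eps(x)$, for any $\theta>0$. This is enough when $\eps(x)=(\log\log x)^{-1-\delta}$.

(2) On the $n$-th prime let $f$ take the value $1+\{n\sqrt2\}$. The discrepancy of the first $n$ of these values is $O(\log(2n)/n)$, so \eqref{rate} holds with $\Psi$ uniform on $[1,2]$. Put $\eps_p=\min(\frac12,\eps(p^2))$. By Chebyshev's estimates the divergence of the integral gives $\sum\eps_p/p=\infty$. By Lemma \ref{l:infinite} we may apply Theorem \ref{t:flex}, prescribing $g(2)=f(2)$ and $g(3)=f(3)+1$. The resulting $g$ is positive on the primes, and $|g(p)-f(p)|\le\eps(x)$ for $p>\sqrt x$ when $x$ is large. Since $\Psi$ is Lipschitz, $g$ also satisfies \eqref{rate}.
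\end{proof}

\begin{proof}[Proof of Corollary \ref{c:support}]
If the support is finite, let $P$ be the monic polynomial whose roots are its points. Differentiating \eqref{series} repeatedly at $z=0$ shows that $\sum_p\big(P(f(p))^2-\int P^2\dd\Psi\big)/p$ converges. The integral is zero, so the last sentence of Theorem \ref{t:rigid} applies. If the support is infinite, use Lemma \ref{l:infinite} and Theorem \ref{t:flex}.
\end{proof}

\end{document}
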